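\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\par\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\par\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\par\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\par\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\em}{\par\smallskip}
\newenvironment{rem}{\subsection{}\textbf{Remark.}}{\par\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}}{\par\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbM}{\mathbb M}
\newcommand{\dbar}{\bar\partial}
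\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The distance constant of an abelian von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenoer proved in 1982 that the distance from an operator $T$ to an abelian von Neumann algebra $\cA$ is at most $2\sup\|P^\perp TP\|$, where $P$ ranges over the projections commuting with $\cA$. We show that the constant $2$ is never optimal. All infinite-dimensional abelian von Neumann algebras on a separable Hilbert space have the same optimal constant, and it lies between $\sqrt2$ and $1.606$. The lower bound comes from a sharp estimate for the off-diagonal corners of the planar Cauchy transform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, Hilbert spaces are complex and separable, and $\cB(\cH)$ stands for the bounded operators on $\cH$. Projections are orthogonal, and $P^\perp=I-P$.

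A basic problem in the study of operator algebras is to estimate the distance from an operator $T$ to an algebra $\cA$ in terms of the corners $P^\perp TP$, where the range of $P$ is invariant for $\cA$. Each such corner has norm at most $\dist(T,\cA)$. For a nest algebra, Arveson's distance formula \cite{Arv75} says that the supremum of these norms equals the distance. For other algebras one asks for the reverse inequality up to a constant.

Christensen \cite{Chr77} obtained the constant $4$ for injective von Neumann algebras. Rosenoer \cite{Ros82} obtained the constant $2$ when either the algebra or its commutant is abelian. These estimates are in regular use; see \cite{Dav88, DL06, ELT15}, and \cite{Ele26} for recent work. In the opposite direction, Davidson and Ordower \cite{DO94} found that the best constant for the $3\times3$ diagonal matrices is $\sqrt{3/2}\approx1.225$, and that for the $4\times4$ diagonal matrices it is strictly larger. As far as we can determine, no lower bound going beyond these small cases has been published, and it has remained open whether $2$ is the best constant for abelian algebras, or even for the diagonal operators on $\ell^2$. The purpose of this paper is to settle that question.

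\begin{defn}
For a von Neumann algebra $\cA\subseteq\cB(\cH)$ and $T\in\cB(\cH)$, put
\[
\beta_\cA(T)=\sup\{\|P^\perp TP\|: P\in\cA' \text{ a projection}\}.
\]
The \textbf{distance constant} $k(\cA)$ is the least $k\in[0,\infty]$ such that $\dist(T,\cA)\le k\,\beta_\cA(T)$ for all $T$. Writing $\cD_n$ for the diagonal matrices in $\bbM_n(\bbC)$, we set
\[
k_n=k(\cD_n)\qquad\text{and}\qquad k_\infty=\sup_n k_n .
\]
\end{defn}

We shall see that every abelian von Neumann algebra has distance constant at most $k_\infty$, with equality whenever the algebra is infinite-dimensional, and that
\[
\sqrt2\le k_\infty<1.606 .
\]
(See Theorem~\ref{main} below.) Thus Rosenoer's constant can be lowered for all abelian algebras at once. We do not determine the exact value of $k_\infty$, although we do show that $k_n$ converges to it at an explicit rate. (See Theorem~\ref{rate} below.)

The constant $2$ comes from averaging over projections chosen uniformly at random. To improve it, we test $T$ on a pair of Gaussian vectors and let the law of the projection depend on them. The resulting error is handled by separating a linear part from an orthogonal remainder, as in Rietz's proof of Grothendieck's inequality \cite{Rie74}.

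The lower bound is witnessed by the Cauchy transform on the Riemann sphere. To estimate all of its corners simultaneously, we prove a sharp weighted inequality by a degree argument. (See Theorem~\ref{cauchy} below.) That argument is a variant of the one behind B\"ar's eigenvalue estimate for the Dirac operator \cite{Bar92} and the Pl\"ucker formula of \cite{FLPP01}, with a different metric on the target sphere.

\subsection{} \label{notation}
Inner products are linear in the first variable. A \textbf{masa} is a maximal abelian selfadjoint subalgebra of $\cB(\cH)$. For $T\in\bbM_n(\bbC)$ we abbreviate $\beta_{\cD_n}(T)$ to $\beta(T)$. Neither $\beta(T)$ nor $\dist(T,\cD_n)$ depends on the diagonal entries of $T$. We write $M_f$ for multiplication by $f$, and $x_+=\max(x,0)$.

A \textbf{standard Gaussian} is a complex random variable with density $\pi^{-1}e^{-|z|^2}$. Its argument is uniformly distributed and independent of its modulus. In the complex linear span of a family of independent standard Gaussians, any orthonormal set again consists of independent standard Gaussians.

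\section{Preliminary results}

\subsection{}
Our first lemma allows projections to be replaced by positive contractions. Part (b) then estimates $\ip{Ty}{x}$ for vectors whose supports overlap, at a cost which depends on the size of the overlap.

\begin{lem} \label{soft}
Suppose that $T\in\bbM_n(\bbC)$ has zero diagonal.
\begin{enumerate}
\item[(a)] If $R\in\cD_n$ and $0\le R\le I$, then $\|R^{1/2}T(I-R)^{1/2}\|\le\beta(T)$.
\item[(b)] For all $x,y\in\bbC^n$,
\[
|\ip{Ty}{x}|\le\frac{\beta(T)}2\sum_{i=1}^n(|x_i|+|y_i|)^2 .
\]
\end{enumerate}
\end{lem}

\begin{pf}
(a) By continuity we may assume that the diagonal entries $r_i$ of $R$ lie in $(0,1)$. Let $P$ be a random diagonal projection whose entries are independent, the $i$th being $1$ with probability $r_i$. Given unit vectors $x,y$, put
\[
x'=PR^{-1/2}x,\qquad y'=P^\perp(I-R)^{-1/2}y .
\]
Then $\bbE\|x'\|^2=\bbE\|y'\|^2=1$ and $|\ip{Ty'}{x'}|\le\beta(T)\|x'\|\|y'\|$. Since $T=[t_{ij}]$ has zero diagonal, independence gives
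\[
\bbE\ip{Ty'}{x'}=\sum_{i\ne j}r_i^{1/2}\,t_{ij}\,(1-r_j)^{1/2}\,y_j\overline{x_i}
=\ip{R^{1/2}T(I-R)^{1/2}y}{x}.
\]
The Cauchy--Schwarz inequality finishes the argument.

(b) Take $r_i=|x_i|/(|x_i|+|y_i|)$, or $r_i=0$ if $x_i=y_i=0$. We can write $x=R^{1/2}x'$ and $y=(I-R)^{1/2}y'$ with
\[
|x_i'|^2=|x_i|(|x_i|+|y_i|),\qquad |y_i'|^2=|y_i|(|x_i|+|y_i|).
\]
By (a), $|\ip{Ty}{x}|\le\frac12\beta(T)(\|x'\|^2+\|y'\|^2)$, which is the claim.
\end{pf}

Taking $R=\frac12I$ gives $\|T\|\le2\beta(T)$ when $T$ has zero diagonal. This is the classical estimate $k_\infty\le2$.

\begin{rem} \label{dual}
Let $\cA$ be a subspace of $\bbM_n(\bbC)$, and suppose that $d=\dist(T,\cA)>0$. By the Hahn--Banach Theorem there is a matrix $X$ of trace norm one such that $\tr(TX)=d$ and $\tr(AX)=0$ for all $A\in\cA$. The singular value decomposition lets us write $X=\sum_{l=1}^n w_lv_l^*$ with $\sum_l\|v_l\|^2=\sum_l\|w_l\|^2=1$. Hence
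\[
\sum_l\ip{Tw_l}{v_l}=d\qquad\text{and}\qquad\sum_l\ip{Aw_l}{v_l}=0\quad(A\in\cA).
\]
\end{rem}

\begin{prop} \label{finite}
If $\cA\subseteq\bbM_n(\bbC)$ is an abelian von Neumann algebra, then $k(\cA)\le k_n$.
\end{prop}

\begin{pf}
Let $T\notin\cA$, and choose $d$ and $X$ as in Remark~\ref{dual}. If $E$ is a minimal projection of $\cA$, then $EXE$ has trace zero. A matrix of trace zero is unitarily equivalent to one with zero diagonal \cite{Fil69}, so $\ran E$ has an orthonormal basis in which $EXE$ has zero diagonal. Let $\cD$ be the masa determined by the union of these bases. Then $\cD\subseteq\cA'$ and $X$ annihilates $\cD$. Therefore
\[
d=\tr(TX)\le\dist(T,\cD)\le k_n\,\beta_\cD(T)\le k_n\,\beta_\cA(T).
\]
\end{pf}

\section{The finite-dimensional setting}

\subsection{} \label{gauss}
In this section we bound $k_n$ independently of $n$. Suppose that $n\ge2$, $T\in\bbM_n(\bbC)$ and $d=\dist(T,\cD_n)>0$. Choose $v_l,w_l$ as in Remark~\ref{dual} for $\cA=\cD_n$. Let $\gamma_1,\dots,\gamma_n$ be independent standard Gaussians with linear span $\cG$, and form the random vectors
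\[
g=\sum_l\gamma_lv_l,\qquad h=\sum_l\gamma_lw_l .
\]
Then $\bbE\ip{Th}{g}=d$, and $\bbE[h_i\overline{g_i}]=0$ for each $i$. We may therefore write
\[
g_i=p_i\xi_i,\qquad h_i=q_i\eta_i,\qquad p_i,q_i\ge0,\qquad \sum_ip_i^2=\sum_iq_i^2=1,
\]
where $\{\xi_i,\eta_i\}$ is an orthonormal pair in $\cG$. In particular, for each fixed $i$, the variables $\xi_i$ and $\eta_i$ are independent standard Gaussians.

We shall shrink the coordinates of $g$ and $h$ so as to reduce their overlap. Let $\varphi$ be a Borel function on $[0,\infty)^2$ with $0\le\varphi(s,t)\le s$. Taking $s$ and $t$ to be the moduli of two independent standard Gaussians, define
\[
a=\bbE[s\,\varphi(s,t)],\qquad b=\bbE[\varphi(s,t)^2],\qquad c=\bbE[\varphi(s,t)\varphi(t,s)].
\]

\begin{prop} \label{round}
For every $n\ge2$ and every $T\in\bbM_n(\bbC)$,
\[
(2a^2-b)\dist(T,\cD_n)\le(b+c)\,\beta(T).
\]
\end{prop}

\begin{pf}
We may assume that $d=\dist(T,\cD_n)>0$ and, after changing the diagonal of $T$, that $\|T\|=d$. With the notation of Section~\ref{gauss}, define random vectors $x,y$ by
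\[
x_i=p_i\frac{\xi_i}{|\xi_i|}\,\varphi(|\xi_i|,|\eta_i|),\qquad
y_i=q_i\frac{\eta_i}{|\eta_i|}\,\varphi(|\eta_i|,|\xi_i|).
\]
We estimate $\bbE\ip{Ty}{x}$ in two ways.

The arguments of $\xi_i$ and $\eta_i$ are uniform, and are independent of each other and of the moduli. Hence $\bbE[y_i\overline{x_i}]=0$, and $\bbE\ip{Ty}{x}$ is unchanged if the diagonal of $T$ is replaced by zero. Lemma~\ref{soft}(b) now gives
\begin{equation}\label{above}
|\bbE\ip{Ty}{x}|\le\beta(T)\Big(b+c\sum_ip_iq_i\Big)\le(b+c)\,\beta(T).
\end{equation}

Next, $\bbE[x_i\overline{\xi_i}]=ap_i$ and $\bbE[x_i\overline{\eta_i}]=0$. If $\zeta\in\cG$ is orthogonal to $\xi_i$ and $\eta_i$, then it is independent of this pair, so $\bbE[x_i\overline\zeta]=0$. Thus the orthogonal projection of $x_i$ onto $\cG$ is $ag_i$. In the same way, that of $y_i$ is $ah_i$. Consequently, all coordinates of $x'=x-ag$ and $y'=y-ah$ are orthogonal to $\cG$, and
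\[
\bbE\|x'\|^2=\bbE\|y'\|^2=b-a^2 .
\]
The cross terms vanish, so $\bbE\ip{Ty}{x}=a^2d+\bbE\ip{Ty'}{x'}$. Since $\|T\|=d$,
\begin{equation}\label{below}
|\bbE\ip{Ty}{x}|\ge a^2d-(b-a^2)d .
\end{equation}
Comparing \eqref{above} with \eqref{below} proves the result.
\end{pf}

\begin{rem}
For $\varphi(s,t)=s$ we have $a=b=1$ and $c=\pi/4$. This already gives $k_\infty\le1+\pi/4<2$. The next choice does better.
\end{rem}

\begin{lem} \label{phi}
Let $0<\kappa<1$, and put
\[
\varphi(s,t)=\frac{\kappa}{1-\kappa^2}\Big((s/\kappa-t)_+-(\kappa s-t)_+\Big).
\]
Then $0\le\varphi(s,t)\le s$, and
\[
b+\kappa c=a=1-\frac{\kappa}{1-\kappa^2}\Big(\frac\pi4-\arctan\kappa\Big).
\]
\end{lem}

\begin{pf}
Explicitly,
\[
\varphi(s,t)=
\begin{cases}
s&\text{if }t\le\kappa s,\\
(s-\kappa t)/(1-\kappa^2)&\text{if }\kappa s\le t\le s/\kappa,\\
0&\text{if }t\ge s/\kappa .
\end{cases}
\]
Hence $0\le\varphi(s,t)\le s$. In the first two cases $\varphi(s,t)+\kappa\varphi(t,s)=s$. Multiplying by $\varphi(s,t)$ yields an identity valid in all three cases, whose expectation is $b+\kappa c=a$.

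The pair $(s,t)$ has density $4st\,e^{-s^2-t^2}$. For $r>0$, the substitution $t=\tau s$ and an integration by parts give
\[
J(r):=\bbE[s(rs-t)_+]=\int_0^r\frac{4\tau(r-\tau)}{(1+\tau^2)^3}\,d\tau
=r-\frac12\Big(\arctan r+\frac r{1+r^2}\Big).
\]
Since $a=\frac\kappa{1-\kappa^2}\big(J(1/\kappa)-J(\kappa)\big)$, the formula for $a$ follows.
\end{pf}

Combining the last two results, we reach our upper bound.

\begin{thm} \label{upper}
If $K>1$ satisfies
\begin{equation}\label{cond}
\arctan\frac K{K+2}\le\frac{(K-1)(K+2)}{2(K+1)},
\end{equation}
then $k_\infty\le K$. In particular, $k_\infty<1.606$.
\end{thm}

\begin{pf}
Apply Lemma~\ref{phi} with $\kappa=1/(K+1)$. We obtain
\[
b+c=(K+1)a-Kb,\qquad a=1-\frac{K+1}{K(K+2)}\arctan\frac K{K+2}.
\]
Condition \eqref{cond} is equivalent to $2Ka\ge K+1$. It therefore implies
\[
0<b+c\le K(2a^2-b),
\]
and Proposition~\ref{round} shows that $k_n\le K$ for all $n$.

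For $K=1.606$ we have $K/(K+2)<0.4454$. The first five terms of the alternating series for $\arctan(0.4454)$ show that the left side of \eqref{cond} is less than $0.4191$, while the right side exceeds $0.4192$. By continuity, \eqref{cond} also holds for some $K<1.606$.
\end{pf}

\subsection{}
The same Gaussian vectors show how quickly $k_n$ approaches its supremum. The method, dimension reduction followed by discretization, is the one used by Raghavendra and Steurer \cite{RS09} for Grothendieck's constant. We shall use the following observation. For a family $G=(G_i)$ of vectors in $\bbC^N$, write $\|G\|^2=\sum_i\|G_i\|^2$. Then, for every matrix $S=[s_{ij}]$ of the appropriate size,
\begin{equation}\label{vec}
\Big|\sum_{i,j}s_{ij}\ip{H_j}{G_i}\Big|\le\|S\|\,\|G\|\,\|H\| .
\end{equation}
If $G_i\perp H_i$ for every $i$, then $\|S\|$ may be replaced here by the distance from $S$ to the diagonal matrices.

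\begin{thm} \label{rate}
If $N\ge2$ and $n\ge(3N)^{4N}$, then $k_\infty-k_n\le6/N$.
\end{thm}

\begin{pf}
Let $T=[t_{ij}]$ be a square matrix of any size, with zero diagonal and $\beta(T)=1$, so that $\|T\|\le2$. We claim that if $G_i,H_i\in\bbC^N$ and $G_i\perp H_i$ for all $i$, then
\begin{equation}\label{net}
\Big|\sum_{i,j}t_{ij}\ip{H_j}{G_i}\Big|\le(k_n+4/N)\,\|G\|\,\|H\| .
\end{equation}

Write $G_i=x_ie_i$ and $H_i=y_if_i$, where $x_i,y_i\ge0$ and $(e_i,f_i)$ is an orthonormal pair. The usual volume argument in real dimension $4N$ provides orthonormal pairs $(\hat e_\nu,\hat f_\nu)$, $1\le\nu\le n$, such that every orthonormal pair is within $1/N$ of one of them in both components. Assign each index $i$ to such a $\nu$, and replace $(e_i,f_i)$ by $(\hat e_\nu,\hat f_\nu)$. By \eqref{vec}, this changes the sum in \eqref{net} by at most $(4/N)\|G\|\|H\|$.

Let $x^\nu$ and $y^\nu$ be the parts of $x$ and $y$ supported on the indices assigned to $\nu$. The new sum equals
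\[
\sum_{\mu,\nu=1}^n s_{\mu\nu}\,\big\langle\|y^\nu\|\hat f_\nu,\|x^\mu\|\hat e_\mu\big\rangle,
\qquad s_{\mu\nu}=\frac{\ip{Ty^\nu}{x^\mu}}{\|y^\nu\|\,\|x^\mu\|},
\]
where $s_{\mu\nu}=0$ if the denominator vanishes. Every off-diagonal corner of $S=[s_{\mu\nu}]$ is obtained from one of $T$ by multiplying on both sides by contractions. Thus $\beta(S)\le1$ and $\dist(S,\cD_n)\le k_n$. The observation following \eqref{vec} now proves \eqref{net}.

Let $d$ be the distance from $T$ to the diagonal matrices, and take $N$ independent copies of the construction in Section~\ref{gauss}. Collecting the copies of $\xi_i$ and $\eta_i$ gives random vectors $\boldsymbol\xi_i,\boldsymbol\eta_i\in\bbC^N$. Put $G_i=p_i\boldsymbol\xi_i$, and let $H_i$ be the component of $q_i\boldsymbol\eta_i$ orthogonal to $\boldsymbol\xi_i$. Then $\bbE\|G\|^2=N$ and $\bbE\|H\|^2=N-1$.

For fixed $i$ and $j$, write $g_i=\lambda\xi_j+\lambda'\eta_j+\zeta$, where $\zeta\in\cG$ is orthogonal to $\xi_j$ and $\eta_j$. Only the middle term contributes to $\bbE\ip{H_j}{G_i}$, and so
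\[
\bbE\ip{H_j}{G_i}=(N-1)q_j\overline{\lambda'}=(N-1)\,\bbE[h_j\overline{g_i}].
\]
Taking expectations in \eqref{net} gives $(N-1)d\le(k_n+4/N)\sqrt{N(N-1)}$. Hence
\[
k_n+4/N\ge k_\infty\sqrt{1-1/N}\ge k_\infty-2/N .
\]
\end{pf}

\section{The infinite-dimensional setting -- reduction to matrices}

\subsection{}
We now pass to arbitrary abelian von Neumann algebras. Neither the multiplicity of the algebra nor the presence of a continuous part turns out to affect the answer.

\begin{prop} \label{le}
Every abelian von Neumann algebra $\cA\subseteq\cB(\cH)$ satisfies $k(\cA)\le k_\infty$.
\end{prop}

\begin{pf}
By spectral multiplicity theory, we may assume that there are a Borel probability measure $\mu$ on $[0,1]$ and Borel sets $[0,1]=\Omega_1\supseteq\Omega_2\supseteq\cdots$ such that
\[
\cH=\bigoplus_{j\ge1}L^2(\Omega_j,\mu),
\]
and $\cA$ is $L^\infty(\mu)$, acting by multiplication on each summand.

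For $l\ge1$, let $\Pi_l$ be the finite partition generated by $\Omega_1,\dots,\Omega_l$ and the dyadic intervals of length $2^{-l}$, with null cells discarded. The sum of the first $l$ summands of $\cH$ can be written as
\[
\bigoplus_{E\in\Pi_l}L^2(E,\mu)\otimes\bbC^{n_E},\qquad n_E=\#\{j\le l:E\subseteq\Omega_j\}\ge1 .
\]
Let $Q_l$ be the projection onto $\bigoplus_E 1_E\otimes\bbC^{n_E}$. These are finite-rank projections increasing to $I$. The $\Pi_l$-measurable functions act faithfully on $\ran Q_l$ as the abelian algebra $\cA_l=\bigoplus_E\bbC I_{n_E}$.

A projection in $\cA_l'$ has the form $\bigoplus_EP_E$. It is the restriction of the projection $\bigoplus_EI\otimes P_E$, extended by zero to the rest of $\cH$, which commutes with both $\cA$ and $Q_l$. Hence, for $T\in\cB(\cH)$, the compression $T_l$ of $T$ to $\ran Q_l$ satisfies $\beta_{\cA_l}(T_l)\le\beta_\cA(T)$. By Proposition~\ref{finite}, there is a $\Pi_l$-measurable function $f_l$ with
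\[
\|Q_l(T-M_{f_l})Q_l\|\le k_\infty\beta_\cA(T).
\]
By faithfulness, $\|f_l\|_\infty\le\|T\|+k_\infty\beta_\cA(T)$. Let $A\in\cA$ be a weak$^*$ cluster point of the sequence $(M_{f_l})$. Then $\|Q_j(T-A)Q_j\|\le k_\infty\beta_\cA(T)$ for every $j$, and so $\|T-A\|\le k_\infty\beta_\cA(T)$.
\end{pf}

\begin{prop} \label{ge}
If $\cA$ is an abelian von Neumann algebra of dimension at least $n$, then $k(\cA)\ge k_n$.
\end{prop}

\begin{pf}
Choose mutually orthogonal non-zero projections $E_1,\dots,E_n$ in $\cA$, and an isometry $V:\bbC^n\to\cH$ which sends the $i$th basis vector into $\ran E_i$. Then $V^*\cA'V\subseteq\cD_n$.

Let $S\in\bbM_n(\bbC)$ have zero diagonal, and put $T=VSV^*$. Since $\cA\subseteq\cA'$, we have $\dist(T,\cA)\ge\dist(S,\cD_n)$. If $P\in\cA'$ is a projection, then $R=V^*P^\perp V$ is a positive diagonal contraction. The polar decompositions of $P^\perp V$ and $PV$, together with Lemma~\ref{soft}(a), give
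\[
\|P^\perp TP\|=\|R^{1/2}S(I-R)^{1/2}\|\le\beta(S).
\]
Thus $\dist(S,\cD_n)\le k(\cA)\beta(S)$.
\end{pf}

It follows that $k(\cA)=k_\infty$ whenever $\cA$ is abelian and infinite-dimensional. To bound $k_\infty$ from below, we are therefore free to work with a continuous masa.

\section{The infinite-dimensional setting -- the Cauchy transform}

\subsection{} \label{facts}
Let $m$ be $\pi^{-1}$ times area measure on $\bbC$, and write $L^p=L^p(m)$. The \textbf{Cauchy transform} is
\[
(\cC f)(z)=\int\frac{f(w)}{z-w}\,dm(w).
\]
We need three standard facts, in which $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\bar z$.
\begin{enumerate}
\item[(i)] By the Hardy--Littlewood--Sobolev inequality, $\cC:L^{4/3}\to L^4$ is bounded. Hence, by H\"older's inequality, $(a,b)\mapsto M_a\cC M_b$ is a bounded bilinear map from $L^4\times L^4$ into $\cB(L^2)$.
\item[(ii)] If $f$ is smooth and compactly supported, then $\cC f$ is smooth, tends to $0$ at infinity, and satisfies $\dbar\,\cC f=f$.
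\item[(iii)] By the Cauchy--Pompeiu formula, if $u$ is smooth, tends to $0$ at infinity, and $\dbar u=O(|z|^{-3})$, then $\cC\,\dbar u=u$.
\end{enumerate}

For $w=(u,v)\in\bbC^2\setminus\{0\}$, put $\|w\|_\infty=\max(|u|,|v|)$ and
\[
\Phi(w)=\log\|w\|_\infty^2+\frac{|uv|^2}{2\|w\|_\infty^4}.
\]
Where $u\ne0$, we have $\Phi=\log|u|^2+\psi(|v/u|^2)$, with $\psi(t)=t/2$ for $t\le1$ and $\psi(t)=\log t+1/(2t)$ for $t\ge1$. The two formulas for $\psi$ agree to second order at $t=1$. Since $\Phi$ is symmetric in $u$ and $v$, it is of class $C^2$ on $\bbC^2\setminus\{0\}$.

Where $|v|<|u|$, the function $\Phi$ is the sum of a pluriharmonic function and $\frac12|v/u|^2$. By symmetry and continuity, its Levi form is given everywhere by
\begin{equation}\label{levi}
L(w;\xi):=\sum_{j,k=1}^2\frac{\partial^2\Phi}{\partial w_j\partial\bar w_k}(w)\,\xi_j\overline{\xi_k}
=\frac{|u\xi_2-v\xi_1|^2}{2\|w\|_\infty^4}.
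\end{equation}
Finally, write $\Phi_j=\partial\Phi/\partial w_j$. Differentiating $\Phi(\lambda w)=\Phi(w)+\log|\lambda|^2$ gives
\begin{equation}\label{hom}
\lambda\Phi_j(\lambda w)=\Phi_j(w),\qquad w_1\Phi_1(w)+w_2\Phi_2(w)=1 .
\end{equation}

\begin{lem} \label{degree}
Let $F:\bbC\to\bbC^2$ be smooth. Suppose that $\dbar F$ has compact support and that $\|\dbar F\|\le C\|F\|$ pointwise for some constant $C$. Suppose also that $F$ tends to $0$ at infinity, but does not vanish identically in any neighbourhood of infinity. Then
\[
\int_{\{F\ne0\}}L(F;\dbar F)\,dm\ge1 .
\]
\end{lem}

\begin{pf}
Choose a smooth, convex, non-decreasing function $\chi$ on $\mathbb R$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For $n\ge1$, the function $\Psi_n=\chi(\Phi+n)$ vanishes near the origin, so it extends to a $C^2$ function on $\bbC^2$. Away from the origin its Levi form is
\[
L_n(w;\xi)=\chi'(\Phi(w)+n)\,L(w;\xi)+\chi''(\Phi(w)+n)\Big|\sum_j\Phi_j(w)\xi_j\Big|^2\ge0 .
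\]
By \eqref{levi} and \eqref{hom}, $L_n(w;\xi)\le C'\|\xi\|^2/\|w\|^2$ with $C'$ independent of $n$. The functions $L_n(F;\dbar F)$ are therefore uniformly bounded and supported in a fixed compact set. They vanish where $F=0$, and at every other point they equal $L(F;\dbar F)$ for large $n$. Hence their integrals converge to the integral in the statement.

Consider the $C^1$ form $\alpha_n=\sum_j\frac{\partial\Psi_n}{\partial w_j}(F)\,dF_j$ on $\bbC$. The terms of $d\alpha_n$ involving $dF_k\wedge dF_j$ cancel by symmetry, leaving
\[
d\alpha_n=\sum_{j,k}\frac{\partial^2\Psi_n}{\partial w_j\partial\bar w_k}(F)\,d\overline{F_k}\wedge dF_j
=\big(L_n(F;\partial F)-L_n(F;\dbar F)\big)\,d\bar z\wedge dz .
\]
Now $d\bar z\wedge dz=2\pi i\,dm$ and $L_n(F;\partial F)\ge0$. Stokes' Theorem thus gives, for every $R>0$,
\begin{equation}\label{stokes}
\int L_n(F;\dbar F)\,dm\ge-\operatorname{Re}\frac1{2\pi i}\oint_{|z|=R}\alpha_n .
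\end{equation}

Near infinity, $F(z)=z^{-\ell}G(z)$, where $\ell\ge1$ is an integer, $G$ is holomorphic at infinity and $G(\infty)\ne0$. Fix a large $R$. For all sufficiently large $n$, equation \eqref{hom} shows that on the circle $|z|=R$,
\[
\alpha_n=\sum_j\Phi_j(F)\,dF_j=\Big(-\frac\ell z+\sum_j\Phi_j(G)G_j'\Big)dz
=\Big(-\frac\ell z+O(R^{-2})\Big)dz .
\]
Letting first $n\to\infty$ and then $R\to\infty$ in \eqref{stokes}, we find that the integral in the statement is at least $\ell$.
\end{pf}

\begin{thm} \label{cauchy}
If $a,b\in L^4$ and $ab=0$ almost everywhere, then
\[
\|M_a\cC M_b\|_{\cB(L^2)}\le\|a\|_4\|b\|_4 .
\]
The constant $1$ in this inequality cannot be improved.
\end{thm}

\begin{pf}
The arguments of $a$ and $b$ can be absorbed into unitary multiplication operators, so we may take $a,b\ge0$. By inner regularity and mollification, $a$ and $b$ can be approximated in $L^4$ by smooth non-negative functions with disjoint compact supports. In view of Section~\ref{facts}(i), it is enough to treat such functions, normalized so that $\|a\|_4=\|b\|_4=1$.

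The operator $S=M_a\cC M_b$ then has a smooth, compactly supported kernel, and in particular it is compact. Suppose that $\sigma=\|S\|>0$, and choose unit vectors $x,y$ with $Sy=\sigma x$ and $S^*x=\sigma y$. Both are smooth. Put
\[
u=\cC(by),\qquad v=-\cC(a\bar x),\qquad F=(u,v).
\]
The equations for $x$ and $y$ read $\sigma x=au$ and $\sigma y=b\bar v$. Therefore
\begin{equation}\label{system}
\dbar u=\sigma^{-1}b^2\,\bar v,\qquad\dbar v=-\sigma^{-1}a^2\,\bar u .
\end{equation}

We claim that the interior $Z$ of the zero set of $F$ is empty. Let $z_0\in\overline Z$, and choose a disc $\Delta$ about $z_0$ on which $a$ or $b$ vanishes identically. Suppose that $b$ does; the other case is symmetric. By \eqref{system}, $u$ is holomorphic on $\Delta$. It vanishes on the non-empty open set $Z\cap\Delta$, and hence on $\Delta$. Using \eqref{system} again, we reach the same conclusion for $v$. Thus $z_0\in Z$, and $Z$ is both open and closed. Since $au=\sigma x\ne0$, the claim follows.

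All the hypotheses of Lemma~\ref{degree} are now satisfied. By \eqref{levi}, \eqref{system} and the fact that $ab=0$, wherever $F\ne0$ we have
\[
L(F;\dbar F)=\frac{(a^2|u|^2+b^2|v|^2)^2}{2\sigma^2\|F\|_\infty^4}\le\frac{a^4+b^4}{2\sigma^2},
\]
with $\|F\|_\infty=\max(|u|,|v|)$ taken pointwise. Integration gives $1\le\sigma^{-2}$, as required.

For sharpness, let $b$ be the indicator function of the unit disc, and let $a=(1-b)/|z|$. Then $\|a\|_4=\|b\|_4=\|b\|_2=1$. Outside the disc $\cC b=1/z$, so $\|M_a\cC M_bb\|_2=\|a^2\|_2=1$.
\end{pf}

\begin{eg} \label{example}
Let $\cD$ be the masa $L^\infty$ acting on $L^2$. Put $\rho(z)=(1+|z|^2)^{-1/2}$, so that $\int\rho^4\,dm=1$, and let $T=M_\rho\cC M_\rho$. We show that
\[
\beta_\cD(T)\le\frac1{\sqrt2}\qquad\text{and}\qquad\dist(T,\cD)\ge1 .
\]

A projection $P\in\cD'=\cD$ is multiplication by the indicator function of a measurable set $E$. If $\theta=\int_E\rho^4\,dm$, then Theorem~\ref{cauchy} gives
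\[
\|P^\perp TP\|\le\big(\theta(1-\theta)\big)^{1/4}\le\frac1{\sqrt2}.
\]

For the distance, consider the functions
\[
y_1=\rho^3,\qquad y_2=z\rho^3,\qquad x_1=\bar z\rho^3,\qquad x_2=-\rho^3 .
\]
Since $\dbar(\bar z\rho^2)=\rho^4$ and $\dbar(-\rho^2)=z\rho^4$, Section~\ref{facts}(iii) shows that $Ty_1=x_1$ and $Ty_2=x_2$. Moreover, $y_1\overline{x_1}+y_2\overline{x_2}=0$ pointwise, and
\[
\|x_1\|^2+\|x_2\|^2=\|y_1\|^2+\|y_2\|^2=\int\rho^4\,dm=1 .
\]
Hence, for every $f\in L^\infty$,
\[
1=\sum_{j=1}^2\ip{(T-M_f)y_j}{x_j}\le\|T-M_f\| .
\]
\end{eg}

The pieces can now be assembled into our main result.

\begin{thm} \label{main}
Let $\cA$ be an abelian von Neumann algebra on a separable Hilbert space.
\begin{enumerate}
\item[(a)] We have $k(\cA)\le k_\infty$, with equality if $\cA$ is infinite-dimensional.
\item[(b)] The constant $k_\infty$ satisfies $\sqrt2\le k_\infty<1.606$.
\end{enumerate}
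\end{thm}

\begin{pf}
Part (a) combines Propositions~\ref{le} and~\ref{ge}. The upper bound in (b) is Theorem~\ref{upper}. Example~\ref{example} exhibits a masa with distance constant at least $\sqrt2$, so the lower bound follows from (a).
\end{pf}

\begin{rem}
Little is lost in our estimate of the corners in Example~\ref{example}. Let $E$ be the unit disc and $y=\rho1_E$. Then $\|y\|^2=\log2$, and $Ty=(\log2)\rho/z$ outside $E$, so that $\|P^\perp Ty\|^2=(\log2)^3$. Thus
\[
0.693<\log2\le\beta_\cD(T)\le1/\sqrt2<0.708 .
\]
We do not know whether $\beta_\cD(T)=\log2$. If it does, then $k_\infty\ge1/\log2$.
\end{rem}

\section{Derivations and rank-one decompositions}

\subsection{}
We close with two consequences of Theorem~\ref{main}. For $T\in\cB(\cH)$ and a masa $\cD$, let $\delta_T:\cD\to\cB(\cH)$ be the derivation $D\mapsto TD-DT$. Averaging over the unitary group of $\cD$, as in the work of Johnson and Parrott \cite{JP72}, gives $\dist(T,\cD)\le\|\delta_T\|$. This constant is not optimal either.

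\begin{cor}
If $\cD\subseteq\cB(\cH)$ is a masa and $T\in\cB(\cH)$, then $\dist(T,\cD)\le0.803\,\|\delta_T\|$.
\end{cor}

\begin{pf}
For a projection $P\in\cD$, the operator $2P-I$ has norm one and
\[
\|\delta_T(2P-I)\|=2\max(\|P^\perp TP\|,\|PTP^\perp\|).
\]
Hence $\beta_\cD(T)\le\frac12\|\delta_T\|$, and Theorem~\ref{main} applies.
\end{pf}

\subsection{}
Let $\cA_\perp$ denote the set of trace-class operators which annihilate a von Neumann algebra $\cA$. A criterion of Arveson \cite{Arv84} (see also \cite{ELT15}) states that $k(\cA)\le r$ if and only if, for every $\varepsilon>0$, each $X\in\cA_\perp$ is the sum of a series of rank-one members of $\cA_\perp$ whose trace norms add up to at most $(r+\varepsilon)\|X\|_1$. Applying this to the diagonal masa on $\ell^2$ gives the following form of Theorem~\ref{main}.

\begin{cor}
Every trace-class operator $X$ on $\ell^2$ with zero diagonal can be written as $X=\sum_jX_j$, where each $X_j$ has rank one and zero diagonal, and
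\[
\sum_j\|X_j\|_1\le1.606\,\|X\|_1 .
\]
The statement is false if $1.606$ is replaced by any number less than $\sqrt2$.
\end{cor}

\end{document}
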